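\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\L}{{\mathcal{L}}}
\renewcommand{\O}{{\mathcal{O}}}
\renewcommand{\phi}{\varphi}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\vrt}{\G^{(0)}}
\newcommand{\edg}{\G^{(1)}}
\newcommand{\xtau}{X_{\tau}}
\newcommand{\atau}{A_{\tau}}
\newcommand{\ptau}{\phi_{\tau}}

\begin{document}

\title[Adding tails to $\ca$-correspondences]
{A short proof of the theorem on adding tails to $\ca$-correspondences}
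\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakariadis and Katsoulis attach to a non-injective $\ca$-correspondence $X$ a tail modelled on a contractible graph, and show that $\O_X$ is a full corner of the Cuntz-Pimsner algebra of the resulting injective correspondence. We give a short proof of their theorem. The graph has one infinite path ending at the vertex that carries $X$. Once the generators along that path are replaced by their adjoints, the tail becomes a space of creation operators for which $\O_X$ is the vacuum, and the corner can be read off. The argument works under a weaker linking condition, which every Muhly-Tomforde tail satisfies.
\end{abstract}

\maketitle

\section{Introduction}

This paper is prompted by a theorem of Kakariadis and Katsoulis \cite[Theorem 3.10]{KK}. Muhly and Tomforde \cite{MT} had shown how to enlarge a $\ca$-correspondence $X$ to an injective one, whose Cuntz-Pimsner algebra contains $\O_X$ as a full corner. Their tail is a single infinite path of ideals, and it was used by Katsoulis and Kribs \cite{KaKr} to identify the $\ca$-envelope of a tensor algebra. Kakariadis and Katsoulis allow any contractible graph in place of the path, with $\ca$-algebras on its vertices and bimodules on its edges. This freedom lets them add a tail to a multivariable dynamical system and obtain another such system. Accounts of the theorem and its uses appear in \cite{KK2, Kak, Kat}; the only proof that we know of in this generality is the original one.

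Most of that proof is spent on the corner. A projection $Q$ is constructed as a strict limit, and the compression by $Q$ of a general monomial $t^m(\bar\xi)t^n(\bar\eta)^*$ is reduced, by induction and a case analysis, to an element of $\O_X$ \cite[Lemmas 3.4--3.7]{KK}. Fullness then depends on a separate study of accessibility in graphs \cite[Section 7]{KK}.

We avoid the computation with monomials by choosing different generators. A contractible graph has a unique infinite path ending at the vertex $p_0$ where $X$ sits; we call it the \emph{spine}. Reversing the spine, and no other edge, makes $p_0$ a source:
\[
\xymatrix@C=1.3pc@R=1.1pc{
p_0 & p_1 \ar[l] \ar[d] & p_2 \ar[l] \ar[d] & \cdots \ar[l] \\
& \bullet & \bullet & }
\qquad \rightsquigarrow \qquad
\xymatrix@C=1.3pc@R=1.1pc{
p_0 \ar[r] & p_1 \ar[r] \ar[d] & p_2 \ar[r] \ar[d] & \cdots \\
& \bullet & \bullet & }
\]
In the algebra, reversing an edge means taking adjoints, and covariance along the spine turns into a Toeplitz relation for these adjoints. The new generators span a space $V$ with $\O_X V=0$. Consequently the Fock module $\O_X+V\O_X+V^2\O_X+\cdots$ is a left ideal, and multiplying it on the left by $\O_X$ leaves only $\O_X$. This is Lemma~\ref{vacuum}, and it is all that the corner requires.

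The partial reversal is the new ingredient; the others are familiar. As in \cite{KK}, we embed $\O_X$ by the gauge-invariant uniqueness theorem, which is the only substantial result that we quote. For fullness we use hereditary and saturated sets in the manner of \cite{BPRS, BHRS}; this step has the same content as \cite[Lemma 3.9]{KK}, but needs no theory of accessibility. Lemma~\ref{vacuum} is a form of the usual calculation with a vacuum vector in Fock space \cite{Pim}. A close relative is Katsura's description of the hereditary subalgebra generated by a positively invariant ideal \cite[Proposition 9.3]{Kats07}, which does not apply here, since the coefficient algebra of $X$ is not positively invariant once a tail is added. That adjoints reverse the whole graph when its correspondence is an equivalence bimodule is noted in \cite[Section 1]{KK2}. Related contractions of ordinary graphs are studied by Crisp and Gow \cite{CG}.

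Section~\ref{prelim} fixes notation and Section~\ref{tails} contains the proof. The two facts that we need about contractible graphs are derived from the definition in Section~\ref{appendix}. No result of \cite{KK} is used.

\section{Preliminaries}\label{prelim}

Let $(X,A,\phi_X)$ be a $\ca$-correspondence, that is, a right Hilbert $A$-module $X$ with a $*$-homomorphism $\phi_X\colon A\to\L(X)$, possibly degenerate. It is \emph{injective} if $\phi_X$ is. A \emph{representation} $(\pi,t)$ in a $\ca$-algebra is a $*$-homomorphism $\pi$ on $A$ and a linear map $t$ on $X$ with
\[
\pi(a)t(\xi)=t(\phi_X(a)\xi),\qquad t(\xi)^*t(\eta)=\pi(\langle\xi,\eta\rangle).
\]
Then $t(\xi)\pi(a)=t(\xi a)$, and $\psi_t(\Theta_{\xi,\eta})=t(\xi)t(\eta)^*$ defines a $*$-homomorphism on $\K(X)$. The representation is \emph{covariant} if $\pi=\psi_t\circ\phi_X$ on
\[
J_X=(\ker\phi_X)^\perp\cap\phi_X^{-1}(\K(X)),
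\]
and $\O_X$ is the $\ca$-algebra generated by the universal covariant representation. A \emph{gauge action} for $(\pi,t)$ is a family of automorphisms $\beta_z$, $z\in\bbT$, of $\ca(\pi,t)$ with $\beta_z\circ\pi=\pi$ and $\beta_z\circ t=zt$.

\begin{theorem}[{Katsura \cite[Theorem 6.4]{Kats04}}]\label{giut}
For a covariant representation $(\pi,t)$, the canonical map $\O_X\to\ca(\pi,t)$ is an isomorphism if and only if $\pi$ is injective and $(\pi,t)$ admits a gauge action.
\end{theorem}

If $E$ and $F$ are subspaces of a $\ca$-algebra $\O$, we write $EF$ for the \emph{closed} linear span of their products and $E^*$ for the set of adjoints of elements of $E$. A $\ca$-subalgebra is a \emph{corner} if it equals $Q\O Q$ for a projection $Q$ in the multiplier algebra $M(\O)$. It is \emph{full} if no proper closed ideal contains it.

Let $\G=(\vrt,\edg,r,s)$ be a directed graph, not assumed row-finite. A vertex $p$ is a \emph{source} if $r^{-1}(p)=\emptyset$, a \emph{sink} if $s^{-1}(p)=\emptyset$, and \emph{regular} if $r^{-1}(p)$ is finite and non-empty. The algebra $\O_\G$ is universal for mutually orthogonal projections $L_p$ and partial isometries $L_e$ with mutually orthogonal ranges, subject to
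\[
L_e^*L_e=L_{s(e)},\qquad L_eL_e^*\le L_{r(e)},\qquad
L_p=\sum_{r(e)=p}L_eL_e^*\quad(p\text{ regular}).
\]
It is the Cuntz-Pimsner algebra of the correspondence of $\G$ (see \cite[Section 3]{MT}, where $r$ and $s$ are interchanged). In particular it has a gauge action, and every $L_p$ is non-zero. A set $H\subseteq\vrt$ is \emph{hereditary} if $r(e)\in H$ implies $s(e)\in H$. It is \emph{saturated} if it contains each regular vertex $p$ with $s(r^{-1}(p))\subseteq H$.

\section{Tails for $\ca$-correspondences}\label{tails}

We recall the construction of \cite{KK}. Fix a correspondence $(X,A,\phi_X)$ and a graph $\G$ with no sources and with a sink $p_0$. Suppose that $\G$ is \emph{contractible at $p_0$}, meaning that $\bbC L_{p_0}$ is a full corner of $\O_\G$. By Proposition~\ref{graph} this has two consequences.
\begin{itemize}
\item[(G1)] There are distinct vertices $p_0,p_1,p_2,\dots$ and edges $e_1,e_2,\dots$ with $r^{-1}(p_{n-1})=\{e_n\}$ and $s(e_n)=p_n$ for all $n\ge1$.
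\item[(G2)] The only hereditary saturated set containing $p_0$ is $\vrt$.
\end{itemize}
The path $e_1e_2\cdots$ is the \emph{spine} of $\G$.

A \emph{tail} $\tau$ for $X$ over $\G$ assigns a $\ca$-algebra $A_p$ to each vertex, with $A_{p_0}=A$. To each edge it assigns a full right Hilbert $A_{s(e)}$-module $X_e$ and a $*$-homomorphism $\phi_e\colon A_{r(e)}\to\L(X_e)$. We require that
\begin{itemize}
\item[(T1)] $\phi_e$ is an isomorphism onto $\K(X_e)$ for $e\ne e_1$;
\item[(T2)] $J_X\subseteq\ker\phi_{e_1}\subseteq(\ker\phi_X)^\perp$;
\item[(T3)] each $k\in\K(X_{e_1})$ equals $\phi_{e_1}(a)$ for some $a\in A$ with $\phi_X(a)\in\K(X)$.
\end{itemize}
In place of (T3), Kakariadis and Katsoulis assume $\K(X_{e_1})\subseteq\phi_{e_1}(A)$ together with the linking condition
\begin{equation}\label{link}
\phi_{e_1}^{-1}(\K(X_{e_1}))\subseteq\phi_X^{-1}(\K(X)).
\end{equation}
These two assumptions imply (T3), so every tail of \cite{KK} is a tail in our sense.

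Let $T_0$ be the $c_0$-sum of the algebras $A_p$ with $p\ne p_0$, and put $\atau=A\oplus T_0$. Regard $X$ and the $X_e$ as Hilbert $\atau$-modules, and define
\[
\xtau=X\oplus\bigoplus_{e\in\edg}X_e,\qquad
\ptau(b)=\phi_X(b_{p_0})\oplus\bigoplus_{e\in\edg}\phi_e(b_{r(e)})
\]
for $b=(b_p)\in\atau$.

\begin{proposition}\label{inj}
The correspondence $(\xtau,\atau,\ptau)$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\ptau(b)=0$. Then $b_{p_0}\in\ker\phi_X\cap\ker\phi_{e_1}$, which is zero by (T2). Any other vertex $p$ is the range of an edge $e\ne e_1$, so $b_p=0$ by (T1).
\end{proof}

Let $(\pi,t)$ be the universal covariant representation of $\xtau$. It is isometric by Theorem~\ref{giut}, so we identify $\atau$ and $\xtau$ with their images in $\O_{\xtau}$. Let $C$ be the $\ca$-subalgebra generated by $A$ and $X$. Since $T_0$ annihilates $A$ and $X$ on both sides, $CT_0=0$. Each $X_e$ is full and the range of $\phi_e$ contains $\K(X_e)$, so
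\begin{equation}\label{rel}
X_e=A_{r(e)}X_e=X_eA_{s(e)},\qquad X_e^*X_e=A_{s(e)},\qquad X_e^*X_f=0\quad(e\ne f).
\end{equation}

Extending by zero, we view $\K(X)$ and $\K(X_e)$ inside $\K(\xtau)$; their images under $\psi_t$ are $XX^*\subseteq C$ and $X_eX_e^*$. By Proposition~\ref{inj}, covariance says that $b=\psi_t(\ptau(b))$ whenever $\ptau(b)$ is compact. In particular,
\begin{equation}\label{cov0}
a=\psi_t(\phi_X(a))+\psi_t(\phi_{e_1}(a))
\end{equation}
for $a\in A$ with $\phi_X(a)$ and $\phi_{e_1}(a)$ compact, while
\begin{equation}\label{cov1}
a=\sum_{r(e)=p}\psi_t(\phi_e(a))
\end{equation}
for $a\in A_p$ with $p\ne p_0$ regular.

The corner will come from the following lemma, in which no graph appears.

\begin{lemma}\label{vacuum}
Let $\O$ be a $\ca$-algebra generated by $\ca$-subalgebras $C$, $T$ and a closed subspace $V$ such that
\[
CT=0,\qquad TV=V,\qquad V^*V\subseteq C+T.
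\]
Then $C$ is a corner of $\O$.
\end{lemma}

\begin{proof}
We have $CV=CTV=0$, and hence $V^*C=0$. Consider
\[
E=\overline{C+VC+V^2C+\cdots}.
\]
Under left multiplication, $C+T$ preserves each summand and $V$ sends it to the next one. Since $V^*V\subseteq C+T$, the space $V^*$ sends each summand to the previous one, except for the first, which it kills. Thus $E$ is a left ideal, and $C\O C\subseteq CE=C$.

An approximate unit $(u_\lambda)$ of $N=C\oplus T$ is one for $\O$. Indeed, for $v\in V$ we have $u_\lambda v\to v$ because $TV=V$, and $vu_\lambda\to v$ because $v^*v\in N$. Hence $M(C)\oplus M(T)\subseteq M(\O)$, and the unit $Q$ of $M(C)$ satisfies $Q\O Q=QN\O NQ=C\O C=C$.
\end{proof}

We can now prove the theorem of Kakariadis and Katsoulis.

\begin{theorem}\label{main}
Let $\tau$ be a tail for a $\ca$-correspondence $(X,A,\phi_X)$ over a contractible graph, as above. Then $(\xtau,\atau,\ptau)$ is injective and $\O_X$ is canonically isomorphic to a full corner of $\O_{\xtau}$.
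\end{theorem}

\begin{proof}
Injectivity is Proposition~\ref{inj}. If $a\in J_X$, then $\phi_{e_1}(a)=0$ by (T2), so \eqref{cov0} shows that $(\pi|_A,t|_X)$ is covariant. Moreover $\pi|_A$ is injective and the gauge action restricts to $C$. By Theorem~\ref{giut}, $C\simeq\O_X$.

\smallskip
\noindent\textbf{Claim 1.} \emph{$C$ is a corner.}
\smallskip

Reverse the spine: put
\[
(V_e,\,r'(e))=
\begin{cases}
(X_e^*,\,s(e))&\text{if $e$ is on the spine,}\\
(X_e,\,r(e))&\text{otherwise,}
\end{cases}
\]
and let $V$ be the closed span of the $V_e$. Then $C$, $T_0$ and $V$ generate $\O_{\xtau}$, and $V_e=A_{r'(e)}V_e$ by \eqref{rel}. By (G1), $r'$ never takes the value $p_0$, and for $n\geq1$ it takes the value $p_n$ only at $e_n$. The first fact gives $T_0V=V$. The second gives $V_e^*V_f=0$ for distinct edges of which at least one is on the spine. For two edges off the spine, $V_e^*V_f\subseteq T_0$ by \eqref{rel}.

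There remain the spaces $V_{e_n}^*V_{e_n}=\psi_t(\K(X_{e_n}))$. For $n\ge2$ this is $A_{p_{n-1}}\subseteq T_0$, by (T1) and \eqref{cov1}, as $e_n$ is the only edge with range $p_{n-1}$. For $n=1$, take $k\in\K(X_{e_1})$ and choose $a$ as in (T3); then \eqref{cov0} gives $\psi_t(k)=a-\psi_t(\phi_X(a))\in C$. Thus $V^*V\subseteq C+T_0$, and Lemma~\ref{vacuum} applies.

\smallskip
\noindent\textbf{Claim 2.} \emph{$C$ is full.}
\smallskip

Let $\I$ be a closed ideal containing $C$, and let $H=\{p\mid A_p\subseteq\I\}$, so that $p_0\in H$. By \eqref{rel},
\[
r(e)\in H\ \Longrightarrow\ X_e\subseteq\I\ \Longleftrightarrow\ s(e)\in H.
\]
Hence $H$ is hereditary and, by \eqref{cov1}, saturated. So $H=\vrt$ by (G2), and $\I$ contains all the generators of $\O_{\xtau}$.
\end{proof}

\begin{remark}
The proof also exhibits the Morita equivalence. The left ideal $E$ of Lemma~\ref{vacuum} is $\O_{\xtau}C$, the equivalence bimodule of the full corner $C$. Its summands are orthogonal, since $(V^jC)^*V^kC\subseteq CV^{k-j}C=0$ for $j<k$. Therefore
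\[
\O_{\xtau}\simeq\K\Big(\bigoplus_{k\ge0}V^k\O_X\Big).
\]
\end{remark}

\begin{example}[The Muhly-Tomforde tail \cite{MT}]
Let $\G$ consist of its spine alone, and let $A_{p_n}=X_{e_n}=\ker\phi_X$ for $n\ge1$, with all actions given by multiplication. Here $\ker\phi_{e_1}=(\ker\phi_X)^\perp$, so (T2) holds, and (T3) holds with $a\in\ker\phi_X$. Theorem~\ref{main} therefore contains the full corner theorem of \cite{MT}.

The weaker hypothesis (T3) matters here, because \eqref{link} would force $(\ker\phi_X)^\perp$ to act compactly on $X$. This fails when $X$ is an infinite-dimensional Hilbert space on which $A=\bbC\oplus\bbC$ acts, on both sides, through its first coordinate.
\end{example}

\section{Appendix: Contractible graphs}\label{appendix}

It remains to derive (G1) and (G2). For a path $\mu=f_1\cdots f_n$, where $s(f_i)=r(f_{i+1})$, write $L_\mu=L_{f_1}\cdots L_{f_n}$; vertices count as paths of length zero. Then $L_\mu^*L_\mu=L_{s(\mu)}\ne0$, and distinct paths of equal length have orthogonal range projections.

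\begin{proposition}\label{graph}
If $\G$ has no sources and $\bbC L_{p_0}$ is a full corner of $\O_\G$, then \textup{(G1)} and \textup{(G2)} hold.
\end{proposition}

\begin{proof}
Since $L_{p_0}\O_\G L_{p_0}=\bbC L_{p_0}$, every path $\mu$ with range $p_0$ satisfies $L_\mu L_\mu^*=L_{p_0}$. So there is at most one such path of each length $n$. As there are no sources, there is exactly one, $\mu_n=e_1\cdots e_n$. Setting $p_n=s(\mu_n)$, we get $r^{-1}(p_{n-1})=\{e_n\}$. If $p_m=p_n$, then $L_{\mu_m}L_{\mu_n}^*$ is a non-zero multiple of $L_{p_0}$. The gauge action both fixes it and multiplies it by $z^{m-n}$, whence $m=n$. This proves (G1).

Let $H\ni p_0$ be hereditary and saturated. Delete the vertices in $H$ and the edges with source in $H$; since $H$ is hereditary, what is left is a graph $\F$. Extend the generators of $\O_\F$ by zero on the deleted vertices and edges. The resulting family satisfies the relations of $\G$, because by saturation a regular vertex of $\G$ outside $H$ is regular in $\F$. We obtain a $*$-homomorphism $\O_\G\to\O_\F$ that kills $L_{p_0}$ but no $L_p$ with $p\notin H$. It is zero because $L_{p_0}$ is full, so $H=\vrt$.
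\end{proof}

\begin{remark}
When $p_0$ is a sink the converse holds as well. Section~\ref{tails} uses contractibility only through (G1) and (G2), and for $X=0$ and $A_p=X_e=\bbC$ it shows that $\bbC L_{p_0}$ is a full corner of $\O_{\xtau}=\O_\G$. The distinctness of the vertices in (G1) is needed for this, and it should be understood in the uniqueness condition of \cite[Theorem 7.3]{KK}. For example, the graph with a loop at $p_1$ and an edge from $p_1$ to $p_0$ satisfies (G2) and has only one infinite path ending at $p_0$, yet its corner at $p_0$ is $C(\bbT)$.
\end{remark}

\end{document}
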